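\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\om}{\omega}
\newcommand{\Up}{\Upsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title[The conformal-to-K\"ahler correspondence]{A short proof of the conformal-to-K\"ahler correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dunajski and Gover identified the K\"ahler structures in a conformal class with those parallel sections of a prolongation bundle which obey three non--linear constraints. We give a short and elementary proof of their theorem. After a change of variable, sufficiency of the constraints follows from one inner product, and necessity from the classical formula for the Ricci form of a K\"ahler metric.
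\end{abstract}

\maketitle

\section{Introduction}

Which conformal rescalings $\hat g=\Omega^2g$ of a Riemannian metric $g$ on a manifold $M$ of even dimension $n$ are K\"ahler? We count such metrics together with their K\"ahler forms. Thus a \emph{K\"ahler structure} in the class $[g]$ is a pair $(\hat g,\hat\om)$, where $\hat g\in[g]$ and $\hat\om$ is a $\hat g$--parallel two--form such that $J=\hat g^{-1}\hat\om$ squares to $-\mathrm{Id}$.

The four--dimensional problem was studied by Dunajski and Tod \cite{DT}. For $n>4$, Dunajski and Gover \cite[Theorems 2.1 and 4.1]{DG} gave an explicit connection $\cD$ on
\[
E=\Lambda^2(M)\oplus\Lambda^1(M)\oplus\Lambda^3(M)\oplus\Lambda^2(M),
\]
and showed that K\"ahler structures in $[g]$ are in bijection with the parallel sections $\Psi=(\om,K,\mu,\Sigma)$ which solve an algebraic system $\cQ(\Psi)=0$. The connection prolongs the conformal Killing--Yano (CKY) equation \cite{Sem,GS}. The system $\cQ$ says that $\om$ is a multiple of an almost complex structure, and expresses $\mu$ and $\Sigma$ through $\om$, $K$ and the Weyl tensor.

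The proof in \cite{DG} differentiates the condition $J^2=-\mathrm{Id}$ twice. The first derivative is analysed using two traces, the kernel of a linear map on three--forms, and a splitting of $\Lambda^3$. The second derivative, together with a lemma showing that $\Sigma$ is Hermitian, gives a linear equation which is then solved for $\Sigma$.

We shall need none of these steps. We replace $K$ by the one--form $\theta$ such that $K=-\theta\hook\om$. The constraint on $\mu$ becomes $\mu=-\theta\wedge\om$, and the inner product of the CKY equation with $\om$ shows that $\theta$ is exact. This produces the K\"ahler metric. In the other direction, $\Sigma$ appears in closed form as soon as one checks that a K\"ahler structure gives a parallel section. That check, including the curvature terms of $\cD$, is carried out in \S\ref{sec2}. The correspondence is Theorem \ref{main} in \S\ref{sec3}, with two misprints of \cite{DG} corrected (Remark \ref{misprints}). In \S\ref{sec4} we pass to its conformally invariant form.

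The ingredients have precedents. The exactness argument is an instance of the fact that a Weyl connection with a non--zero parallel tensor of non--zero weight is exact; see Belgun and Moroianu \cite[Remark 5.1]{BM}. A four--dimensional spinor version appears in \cite[Lemma 2.1]{DT}, where the result is attributed to Pontecorvo. The formulae \eqref{Kmu} and the scale determined by $|\om|$ are in \cite{DG}, and \S5 of that paper records the parallel section in the K\"ahler scale. Lemma \ref{rows} uses the usual prolongation technique for Killing--type equations.

\section{The prolongation connection}\label{sec2}

We identify vectors with one--forms using $g$, and write $|\om|^2=\om_{ab}\om^{ab}$. For a $k$--form $\alpha$ we set $(X\hook\alpha)_{b\dots}=X^a\alpha_{ab\dots}$ and $(X\wedge\alpha)_{ab\dots}=(k+1)X_{[a}\alpha_{b\dots]}$, so that
\[
X\hook(Y\wedge\alpha)+Y\wedge(X\hook\alpha)=g(X,Y)\alpha .
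\]
Bi--vectors act on forms as infinitesimal rotations,
\[
(X\wedge Y)\cdot\alpha=X\wedge(Y\hook\alpha)-Y\wedge(X\hook\alpha),
\]
and in particular $(X\wedge Y)\cdot\alpha$ is orthogonal to $\alpha$.

Our curvature conventions are those of \cite{DG}: $[\nabla_a,\nabla_b]K_c=R_{abc}{}^pK_p$, and the Weyl, Schouten and Cotton tensors $C,P,A$ satisfy
\begin{equation}\label{riem}
R_{abcd}=C_{abcd}+P_{ac}g_{bd}-P_{bc}g_{ad}+P_{bd}g_{ac}-P_{ad}g_{bc},
\qquad A_{abc}=2\nabla_{[b}P_{c]a}.
\end{equation}
With $(PX)_b=X^aP_{ab}$, the Ricci identity on forms reads
\begin{equation}\label{ricci}
\nabla^2_{X,Y}\alpha-\nabla^2_{Y,X}\alpha=C_{X,Y}\alpha+(PX\wedge Y-PY\wedge X)\cdot\alpha ,
\end{equation}
where $C_{X,Y}$ is the derivation extending $K_c\mapsto X^aY^bC_{abc}{}^pK_p$. Contracting the Ricci identity for a two--form and using $R_{[abc]d}=0$ gives
\begin{equation}\label{contracted}
[\nabla^c,\nabla_a]\om_{cb}=R_a{}^c\om_{cb}-\tfrac12R_{abcd}\om^{cd}.
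\end{equation}
Finally, if $\hat g=\Omega^2g$ with $\Omega>0$, and $\Up=d\log\Omega$, we have the standard transformation laws $\hat C_{abcd}=\Omega^2C_{abcd}$ and
\begin{align}
\hat P_{ab}&=P_{ab}-\nabla_a\Up_b+\Up_a\Up_b-\tfrac12|\Up|^2g_{ab},\label{schouten}\\
\Omega^{-3}\hat\nabla_X(\Omega^3\om)&=\nabla_X\om+X\hook(\Up\wedge\om)+X\wedge(\Up\hook\om).\label{rescale}
\end{align}

The connection $\cD$ is defined by taking $\cD_X\Psi$ to be the difference of the two sides of the system
\begin{align}
\nabla_X\om&=X\hook\mu+X\wedge K,\label{D1}\\
\nabla_XK&=X\hook\Sigma-PX\hook\om,\label{D2}\\
\nabla_X\mu&=-X\wedge\Sigma-PX\wedge\om+N_X,\label{D3}\\
\nabla_X\Sigma&=PX\hook\mu-PX\wedge K+T_X,\label{D4}
\end{align}
where $N_X$ and $T_X$ are obtained by contracting $X^a$ into
\begin{equation}\label{NT}
N_{abcd}=-\tfrac32C_{[bc|a}{}^p\om_{p|d]},\qquad
T_{abc}=-C_{bca}{}^pK_p-\tfrac12A^p{}_{bc}\om_{pa}-A^p{}_{a[b}\om_{c]p}.
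\end{equation}
A two--form $\om$ is CKY if \eqref{D1} holds for some $\mu$ and $K$. A parallel section is determined by $\om$, because \eqref{D1} and \eqref{D2} give
\begin{equation}\label{jet}
K_c=\tfrac1{n-1}\nabla^b\om_{bc},\qquad \mu_{abc}=\nabla_{[a}\om_{bc]},\qquad
\Sigma_{ab}=\nabla_aK_b+P_a{}^c\om_{cb}.
\end{equation}

\begin{theo}\label{forward}
Let $n\geq4$, and let $(\hat g,\hat\om)=(\Omega^2g,\Omega^3\om)$ be a K\"ahler structure. Set $\rho_{ab}=g^{cd}\hat P_{ac}\om_{db}$ and $p=g^{ab}\hat P_{ab}$. Then $\rho$ is a two--form which satisfies
\begin{equation}\label{rho}
(n-4)\rho_{ab}+p\,\om_{ab}=\tfrac12C_{abcd}\om^{cd},
\end{equation}
and the section $\Psi=(\om,K,\mu,\Sigma)$ given by
\begin{gather}
K=-\Up\hook\om,\qquad \mu=-\Up\wedge\om,\label{Kmu}\\
\Sigma=\rho-\tfrac12|\Up|^2\om+K\wedge\Up\label{Sigma}
\end{gather}
is parallel for $\cD$.
\end{theo}

We first show that only half of the system has to be checked.

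\begin{lemma}\label{rows}
A section of $E$ which satisfies \eqref{D1} and \eqref{D2} is parallel.
\end{lemma}

\begin{proof}
Regard \eqref{D3} and \eqref{D4} as definitions of $N$ and $T$; we must prove \eqref{NT}. Differentiate \eqref{D1} and \eqref{D2}, and write $\equiv$ for equality up to terms symmetric in $X,Y$:
\begin{align*}
\nabla^2_{X,Y}\om&=Y\hook(N_X-X\wedge\Sigma-PX\wedge\om)+Y\wedge(X\hook\Sigma-PX\hook\om)\\
&\equiv Y\hook N_X+(PX\wedge Y)\cdot\om,\\
\nabla^2_{X,Y}K&=Y\hook(T_X+PX\hook\mu-PX\wedge K)-PY\hook(X\hook\mu+X\wedge K)\\
&\qquad-(\nabla_XP)Y\hook\om\\
&\equiv Y\hook T_X+(PX\wedge Y)\cdot K-(\nabla_XP)Y\hook\om .
\end{align*}
On substitution into \eqref{ricci} the undifferentiated Schouten terms cancel, leaving
\[
N_{abcd}-N_{bacd}=C_{abc}{}^p\om_{pd}-C_{abd}{}^p\om_{pc},\qquad
T_{abc}-T_{bac}=C_{abc}{}^pK_p+A^p{}_{ab}\om_{pc}.
\]
Any tensor skew in $b,c$ satisfies $T_{abc}=T_{[ab]c}-T_{[bc]a}+T_{[ca]b}$. Since $C_{[abc]p}=0$, this gives the formula for $T$. Applied to $N$ with $d$ held fixed, it gives
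\[
2N_{abcd}=-2C_{bca}{}^p\om_{pd}-C_{abd}{}^p\om_{pc}+C_{bcd}{}^p\om_{pa}-C_{cad}{}^p\om_{pb}.
\]
Now skew over $b,c,d$, which does not change the left side. As $C_{a[bc]p}=-\frac12C_{bcap}$, the four terms become $-2$, $-\frac12$, $0$ and $-\frac12$ times $C_{[bc|a}{}^p\om_{p|d]}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{forward}]
Apply \eqref{contracted} to $\hat g$ and its parallel form $\hat\om$. This is the classical equality of the two expressions for the Ricci form. Insert \eqref{riem} for $\hat g$ and its trace $\hat R_{ab}=(n-2)\hat P_{ab}+p\,g_{ab}$, and divide by $\Omega$:
\[
(n-2)\rho_{ab}+p\,\om_{ab}=\tfrac12C_{abcd}\om^{cd}+2\rho_{[ab]}.
\]
Hence $\rho$ is skew, and \eqref{rho} holds.

By \eqref{rescale} and \eqref{Kmu}, the condition $\hat\nabla\hat\om=0$ is \eqref{D1}. The derivative $\nabla_XK$ is the sum of the following two terms. We compute the first from \eqref{schouten}, and the second from \eqref{D1} and $\Up\hook K=0$:
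\begin{align*}
-(\nabla_X\Up)\hook\om&=-PX\hook\om+X\hook\big(\rho+\tfrac12|\Up|^2\om\big)+\Up(X)K,\\
-\Up\hook\nabla_X\om&=X\hook(\Up\hook\mu)-\Up(X)K.
\end{align*}
Since $\Up\hook\mu=-|\Up|^2\om+K\wedge\Up$, adding them gives \eqref{D2} with $\Sigma$ as in \eqref{Sigma}. Lemma \ref{rows} finishes the proof.
\end{proof}

\section{The algebraic constraints}\label{sec3}

Let $n>4$. We write $\cQ(\Psi)=0$ if $\om$ is nowhere zero and
\begin{gather}
\om^a{}_b\om^b{}_c+\frac1n|\om|^2\delta^a{}_c=0,\label{Q1}\\
\mu_{abc}+\frac{3n}{|\om|^2}\om_{[ab}\om^d{}_{c]}K_d=0,\label{Q2}\\
\Sigma_{ab}=F_{ab}-\frac{n|K|^2}{2|\om|^2}\om_{ab}+\frac{2n}{|\om|^2}K_c\om^c{}_{[b}K_{a]},\label{Q3}
\end{gather}
where
\[
F_{ab}=\frac{C_{abcd}\om^{cd}}{2(n-4)}-\frac{n\,C_{cdef}\om^{cd}\om^{ef}}{4(n-2)(n-4)|\om|^2}\,\om_{ab}.
\]

\begin{theo}[Dunajski--Gover]\label{main}
Let $(M,g)$ be a Riemannian manifold of even dimension $n>4$. The map
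\begin{equation}\label{map}
\Psi\longmapsto(\hat g,\hat\om)=(\Omega^2g,\Omega^3\om),\qquad \Omega=\sqrt n\,/\,|\om|,
\end{equation}
is a bijection from the parallel sections of $(E,\cD)$ with $\cQ(\Psi)=0$ onto the K\"ahler structures in $[g]$.
\end{theo}

We begin by rewriting the constraints. For any $\Omega>0$, the endomorphism of the pair $(\Omega^2g,\Omega^3\om)$ is $J^a{}_b=\Omega\,\om^a{}_b$. So $J^2=-\mathrm{Id}$ holds exactly when \eqref{Q1} holds and $\Omega|\om|=\sqrt n$. In that case $\om$ is invertible, and the equation $K=-\theta\hook\om$ has the unique solution
\[
\theta_a=n|\om|^{-2}K_d\om^d{}_a,\qquad\text{with}\quad |\theta|^2=n|\om|^{-2}|K|^2 .
\]
In terms of $\theta$, the constraints \eqref{Q2} and \eqref{Q3} are
\begin{equation}\label{Qtheta}
\mu=-\theta\wedge\om,\qquad \Sigma=F-\tfrac12|\theta|^2\om+K\wedge\theta .
\end{equation}

\begin{prop}\label{suff}
If $\om$ is nowhere zero and \eqref{D1}, \eqref{Q1}, \eqref{Q2} hold, then \eqref{map} defines a K\"ahler structure.
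\end{prop}

\begin{proof}
With $K=-\theta\hook\om$ and $\mu=-\theta\wedge\om$, equation \eqref{D1} says that
\begin{equation}\label{weyl}
0=\nabla_X\om+X\hook(\theta\wedge\om)+X\wedge(\theta\hook\om)
=\nabla_X\om+\theta(X)\om+(X\wedge\theta)\cdot\om .
\end{equation}
The last term is orthogonal to $\om$, so the inner product with $\om$ gives $\theta=-d\log|\om|=d\log\Omega$. By \eqref{rescale}, equation \eqref{weyl} is therefore $\hat\nabla\hat\om=0$.
\end{proof}

\begin{prop}\label{nec}
The parallel section in Theorem \ref{forward} satisfies $\cQ(\Psi)=0$.
\end{prop}

\begin{proof}
We have \eqref{Q1} because $J^2=-\mathrm{Id}$, and $\theta=\Up$ by \eqref{Kmu}. So \eqref{Kmu} and \eqref{Sigma} give \eqref{Qtheta}, provided that $\rho=F$. By \eqref{Q1} we have $\rho_{ab}\om^{ab}=p|\om|^2/n$, so contracting \eqref{rho} with $\om^{ab}$ yields
\[
p=\frac{n\,C_{abcd}\om^{ab}\om^{cd}}{4(n-2)|\om|^2}.
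\]
With this value of $p$, equation \eqref{rho} reads $\rho=F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The map is well defined by Proposition \ref{suff}, and surjective by Theorem \ref{forward} and Proposition \ref{nec}. It is injective because $(\hat g,\hat\om)$ determines $\om$, and $\om$ determines $\Psi$ by \eqref{jet}.
\end{proof}

\begin{remark}\label{misprints}
Our $\cD$ and $\cQ$ agree with those printed in the arXiv version of \cite{DG} except in two places, where a correction is forced.

First, the right side of \cite[(2.6)]{DG} is the negative of that of \eqref{D4}. With that sign, Lemma \ref{rows} would force the right side to vanish on every parallel section. On an open subset of the round sphere this says $X\hook\mu=X\wedge K$, so $\mu=0$ and $K=0$. Then $\om$ is parallel and hence zero, although the sphere is locally conformal to a flat K\"ahler metric.

Second, the factor $|\om|^{-2}$ in the second term of $F$ is absent from \cite[(4.4)]{DG}. It is required by homogeneity: multiplying a K\"ahler structure by a constant $t^{-2}$, with $t>0$, multiplies $\Psi$ by $t$.
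\end{remark}

\section{Tractors}\label{sec4}

The proof of Theorem \ref{main} is complete, and made no use of tractors. As in \cite[\S5]{DG}, its conformally invariant form is obtained by comparison with a connection of Gover and \v Silhan.

Note first that every CKY form extends to a parallel section of $(E,\cD)$. Indeed, substituting \eqref{D1} into \eqref{contracted} and symmetrising in $a,b$ gives
\[
(n-2)\big(\nabla_{(a}K_{b)}+P_{(a}{}^c\om_{|c|b)}\big)+g_{ab}\nabla^cK_c=0 .
\]
The trace shows that $\nabla^cK_c=0$. Thus the tensor $\Sigma$ in \eqref{jet} is skew, so \eqref{D2} holds and Lemma \ref{rows} applies.

Let $\cT$ be the standard tractor bundle of $[g]$. By \cite[Theorem 3.9]{GS}, there is a conformally invariant connection on $\Lambda^3\cT$ whose parallel sections are exactly the images of CKY two--forms under an invariant splitting operator $L$. In the scale $g$, the four slots of $L(\om)$ for a CKY form $\om$ are fixed non--zero multiples of $\om$ and of the three tensors in \eqref{jet}. Normalising the slots accordingly identifies $\Lambda^3\cT$ with $E$, and the invariant connection then has the same parallel sections as $\cD$. Hence Theorem \ref{main} holds word for word for the conformally invariant connection on $\Lambda^3\cT$.

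\section{Outlook}

The assumption $n>4$ was used only to solve \eqref{rho} for $\rho$. If the constraint \eqref{Q3} is omitted, the same proof gives the bijection of Theorem \ref{main} in every even dimension $n\geq4$. For $n=4$, equation \eqref{rho} reduces to the familiar fact that a K\"ahler form is an eigenform of the Weyl tensor.

The argument with \eqref{weyl} does not depend on the degree of the form. If a nowhere zero $k$--form $\om$ satisfies \eqref{weyl} for some $\theta$, then $|\om|^{-k-1}\om$ is parallel for $|\om|^{-2}g$. It may therefore be useful in writing down the analogous constraints for metrics conformal to those with other special holonomy groups.

\end{document}
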